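\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\ext}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[Descent of weak K\"ahler hyperbolicity]{Weak K\"ahler hyperbolicity descends through amenable kernels}
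\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that weak K\"ahler hyperbolicity descends along every dominant meromorphic map whose kernel on fundamental groups is amenable. The case of a trivial kernel is due to Bei, Claudon, Diverio and Trapani. It also descends along fibrations in curves which are smooth in codimension one. Finally, we construct a projective surface which is K\"ahler topologically hyperbolic but not weakly K\"ahler hyperbolic, answering a question of Bei, Diverio and Trapani.
\end{abstract}

\maketitle

\section{Introduction}

Open Problem 18.7 of Koll\'ar's book \cite{Kol95} asks for a version of Gromov's K\"ahler hyperbolicity \cite{Gro91} which is insensitive to the birational model. Such a version now exists, and this note is about the maps along which it descends.

A class $\alpha\in H^2(X,\R)$ on a compact manifold is \emph{hyperbolic} if a smooth representative, lifted to the universal covering, has a primitive which is bounded for a lifted metric. When $X$ is K\"ahler, $\W_X$ denotes the cone of hyperbolic $(1,1)$-classes which are nef and big.

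\begin{defn}
A compact K\"ahler manifold $X$ is \emph{weakly K\"ahler hyperbolic} \cite{BDET24} if $\W_X\neq\emptyset$. It is \emph{K\"ahler topologically hyperbolic} \cite{BDT25} if it has a hyperbolic class $\alpha\in H^2(X,\R)$ with $\alpha^{\dim X}\ne0$.
\end{defn}

Bei, Claudon, Diverio and Trapani \cite{BCDT24} proved that weak K\"ahler hyperbolicity descends along modifications, and more generally along generically finite dominant maps which are injective on fundamental groups. Birational invariance was then studied for related notions in \cite{FWW24,BDT25}, and was used in \cite{BDT26} to construct distinguished models of surfaces. To our knowledge the injectivity hypothesis has not been weakened. We replace it by amenability of the kernel.

\begin{mainthm}
Let $f\colon X\dashrightarrow Y$ be a dominant meromorphic map between compact K\"ahler manifolds, such that the kernel of $f_*\colon\pi_1(X)\to\pi_1(Y)$ is amenable. Then $X$ is weakly K\"ahler hyperbolic if and only if $f$ is generically finite and $Y$ is weakly K\"ahler hyperbolic.
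\end{mainthm}

The argument of \cite{BCDT24} shows that, up to a finite \'etale covering of $Y$, a class $\alpha\in\W_X$ is a pull-back. We do not need this. We average a bounded primitive over the kernel, push it forward as a current, and recover nefness after flattening $f$. The proof works for arbitrary Galois coverings (Theorem \ref{thm:covers}). In that form the hypothesis is sharp: the statement fails for every finitely generated non-amenable group (Remark \ref{rem:sharp}).

Here is a typical situation in which the kernel may be infinite.

\begin{cor}\label{cor:ci}
Let $Y$ and $A$ be projective manifolds, with $\pi_1(A)$ amenable. Let $X\subset Y\times A$ be a smooth complete intersection of ample divisors with $\dim X=\dim Y\ge2$. Then $X$ is weakly K\"ahler hyperbolic if and only if $Y$ is.
\end{cor}

The degeneracy set $Z_X$ is the intersection of the null loci of the classes in $\W_X$. Write $\Exc(f)$ for the union of the positive dimensional components of the fibers of $f$. The next statement extends \cite[Corollary 1.4]{BCDT24}.

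\begin{cor}\label{cor:deg}
Let $f\colon X\to Y$ be a surjective holomorphic map between weakly K\"ahler hyperbolic manifolds, with amenable kernel on fundamental groups. Then
$$Z_X=f^{-1}(Z_Y)\cup\Exc(f).$$
In particular, $X$ is K\"ahler hyperbolic if and only if $f$ is finite and $Y$ is K\"ahler hyperbolic.
\end{cor}

A modification is a submersion over the complement of a set of codimension two. This property suffices for descent in relative dimension one too, where the kernel is never amenable.

\begin{thm}\label{thm:curves}
Let $f\colon X\to Y$ be a surjective holomorphic map between compact K\"ahler manifolds with $\dim X=\dim Y+1\ge 2$. Suppose that $f$ is a submersion over the complement of an analytic subset of $Y$ of codimension at least two. If $X$ is weakly K\"ahler hyperbolic, then so is $Y$.
\end{thm}

In view of these results one may hope that positivity plays no role, that is, that every K\"ahler topologically hyperbolic manifold is weakly K\"ahler hyperbolic. Weak K\"ahler hyperbolicity would then be a purely topological condition. The question is raised in \cite{BDT25}, where a negative answer is expected but no example is given. In Section \ref{sec:ball} we settle it.

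\begin{thm}\label{thm:example}
There is a smooth projective surface $Y$ with Gromov hyperbolic fundamental group which has a hyperbolic class of positive square, but no big hyperbolic class. Consequently, in every dimension $n\ge2$ there is a projective manifold which is K\"ahler topologically hyperbolic and not weakly K\"ahler hyperbolic.
\end{thm}

We have not been able to decide the following. For deformations of K\"ahler hyperbolic manifolds, see \cite{FW26}.

\begin{quest}
Is weak K\"ahler hyperbolicity nevertheless invariant under homotopy equivalences, or deformations, of compact K\"ahler manifolds? Does Theorem \ref{thm:curves} hold in every relative dimension?
\end{quest}

\section{Tools}

\subsection{Bounded primitives on coverings}
Let $\hat X\to X$ be a covering, possibly disconnected, of a compact oriented Riemannian manifold. We say that $\alpha\in H^2(X,\R)$ is \emph{hyperbolic on $\hat X$} if the lift of one, hence of every, smooth representative has a smooth bounded primitive. This property is preserved by pull-back, and it implies that $\alpha$ is hyperbolic.

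\begin{lem}\label{lem:reg}
Let $T$ be a closed current of degree two on $X$. Suppose that its lift to $\hat X$ equals $dS$, where $S$ is a current of order zero whose mass on unit balls is uniformly bounded. Then $[T]$ is hyperbolic on $\hat X$.
\end{lem}

\begin{proof}
By \cite[\S15]{dR84} there is an operator $R$ on currents on $X$ which commutes with $d$, induces the identity in cohomology, and has a smooth kernel supported in an arbitrarily small neighborhood of the diagonal. It therefore lifts to an operator $\hat R$ on $\hat X$. The form $\hat RS$ is smooth and bounded, and its differential is the lift of $RT$.
\end{proof}

The next lemma is the usual averaging argument of bounded cohomology \cite{Gro82}. For its last assertion, compare \cite{BKS24}.

\begin{lem}\label{lem:amen}
Let $\hat X$ be connected and let $A$ be an amenable group of deck transformations. A class which is hyperbolic on $\hat X$ is hyperbolic on $\hat X/A$. In particular, a hyperbolic class vanishes on every compact oriented submanifold with amenable fundamental group.
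\end{lem}

\begin{proof}
Let $a$ be the lift of a smooth representative. For $C$ large, the set of $L^\infty$ one-forms $\theta$ on $\hat X$ with $\|\theta\|_\infty\le C$ and $d\theta=a$ in the sense of currents is non-empty. It is convex and weak-$*$ compact, and $A$ acts on it by affine homeomorphisms. So there is a fixed point. It descends to $\hat X/A$, and Lemma \ref{lem:reg} applies.
\end{proof}

\begin{lem}\label{lem:push}
Let $f\colon X\to Y$ be a generically finite surjective holomorphic map of compact complex manifolds, and let $\hat Y\to Y$ be a covering. If $\alpha$ is hyperbolic on $X\times_Y\hat Y$, then $f_*\alpha$ is hyperbolic on $\hat Y$.
\end{lem}

\begin{proof}
Let $a$ represent $\alpha$, and let $\theta$ be a bounded primitive of its lift. The map $\hat f\colon X\times_Y\hat Y\to\hat Y$ is proper and has bounded differential, and the preimages of unit balls have bounded volume. Hence Lemma \ref{lem:reg} applies to $T=f_*a$ and $S=\hat f_*\theta$.
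\end{proof}

\subsection{Push-forward of nef classes}
We shall use that, under a generically finite surjective map of compact K\"ahler manifolds, a class is nef, respectively big, if and only if its pull-back is. This is due to P\u aun and Boucksom, see \cite[Propositions 2.1 and 2.2]{BCDT24}. Push-forwards of nef classes need not be nef. We repair this by flattening and taking traces of potentials, as in \cite{Vrc89}.

\begin{lem}\label{lem:flat}
Let $f\colon X\to Y$ be a generically finite surjective holomorphic map of compact K\"ahler manifolds. There are modifications $p\colon X'\to X$ and $\mu\colon Y'\to Y$ of compact K\"ahler manifolds, and a holomorphic map $g\colon X'\to Y'$ with $\mu\circ g=f\circ p$, such that
$$g^*g_*p^*\alpha-p^*\alpha$$
is nef for every nef class $\alpha$ on $X$.
\end{lem}

\begin{proof}
By the flattening theorem \cite{Hir75} we can choose $\mu$ so that the main component $X_1$ of $X\times_YY'$ is finite over $Y'$. Let $X'$ be a K\"ahler resolution of $X_1$. Since the nef cone is closed, we may assume that $\alpha$ is the class of a K\"ahler form $\omega$.

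By finiteness, each point of $Y'$ has a neighborhood $O$ whose preimage in $X_1$ is a finite disjoint union of open sets, each projecting into a small coordinate ball of $X$. Thus $p^*\omega=dd^c\phi$ on $g^{-1}(O)$, with $\phi$ smooth, bounded and plurisubharmonic. Away from the critical values of $g$, set
$$\phi'(y)=\sum_{g(x)=y}\phi(x).$$
This function is bounded and plurisubharmonic, so it extends to $O$, and it is a potential of $g_*p^*\omega$. Over the regular values, $\phi'\circ g-\phi$ is the sum of $\phi$ over the other sheets. So it also extends to a bounded plurisubharmonic function on $g^{-1}(O)$. Hence $g^*g_*p^*\omega-p^*\omega$ is a closed positive current with locally bounded potentials. Its Lelong numbers vanish, so its class is nef by \cite{Dem92}.
\end{proof}

\subsection{Hyperbolic classes and the fundamental group}
We need the following results from \cite{BCDT24}. They rest on the work of Brunnbauer, Kotschick and Sch\"onlinner \cite{BKS24} and on Mineyev's theorem on bounded cohomology.

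\begin{thm}[{\cite[Section 3, Lemmas 2.9 and 2.10]{BCDT24}}]\label{thm:bcdt}\leavevmode
\begin{itemize}
\item[(i)] If $\mu\colon Y'\to Y$ is a modification of compact K\"ahler manifolds, then $\W_{Y'}=\mu^*\W_Y$.
\item[(ii)] A hyperbolic class on a compact manifold $Y$ comes from $H^2(\pi_1(Y),\R)$. If $\pi_1(Y)$ is Gromov hyperbolic, every class in $H^2(Y,\R)$ which vanishes on the universal covering is hyperbolic.
\end{itemize}
\end{thm}

\subsection{Rotating families}
Let a group $\Gamma$ act isometrically on a $\delta$-hyperbolic geodesic space $\mathbb X$. A \emph{rotating family} consists of an invariant set of points $c$, the apices, and of subgroups $\Gamma_c$ fixing $c$, with $\Gamma_{\gamma c}=\gamma\Gamma_c\gamma^{-1}$. It is \emph{very rotating} if every geodesic from $x$ to $y$ contains $c$ whenever
$$d(x,c),\,d(y,c)\in[20\delta,40\delta]\quad\text{and}\quad d(gx,y)\le15\delta\ \text{ for some }g\in\Gamma_c\setminus\{1\}.$$

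\begin{thm}[{\cite[Theorem 5.3 and Section 5.2]{DGO17}}]\label{thm:dgo}
For $\delta>0$ there is a constant $\rho_0(\delta)\ge200\delta$ with the following property. Consider a very rotating family whose apices are at mutual distance at least $\rho_0(\delta)$, and let $N$ be the group generated by the $\Gamma_c$. Then $N$ is the free product of a subfamily of the $\Gamma_c$, and $\mathbb X/N$ is Gromov hyperbolic.
\end{thm}

\section{Proof of Main Theorem}

We prove a more precise statement. Universal coverings are denoted by a tilde.

\begin{thm}\label{thm:covers}
Let $f\colon X\to Y$ be a surjective holomorphic map of compact K\"ahler manifolds. Let $H$ be a normal subgroup of $\pi_1(Y)$, let $N=f_*^{-1}(H)$, and let $N_0\subset N$ be a normal subgroup of $\pi_1(X)$ with $N/N_0$ amenable. Suppose that $\alpha$ is nef, big, and hyperbolic on $\tilde X/N_0$. Then $f$ is generically finite, and $\beta=f_*\alpha$ is nef, big, and hyperbolic on $\tilde Y/H$. Moreover, $f^*\beta-\alpha$ is nef.
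\end{thm}

\begin{proof}
Put $\hat Y=\tilde Y/H$. By Lemma \ref{lem:amen}, $\alpha$ is hyperbolic on $\tilde X/N$. It is then hyperbolic on $X\times_Y\hat Y$, which is a disjoint union of copies of $\tilde X/N$.

The fibers of $f$ lift to this covering, so $\alpha$ vanishes on them. But the restriction of a big class to a general fiber is big. Hence $f$ is generically finite, and $\beta$ is hyperbolic on $\hat Y$ by Lemma \ref{lem:push}.

Take $p,\mu,g$ as in Lemma \ref{lem:flat} and set $\beta'=g_*p^*\alpha$. The class $p^*\alpha$ is hyperbolic on $X'\times_Y\hat Y$. So $\beta'$ is hyperbolic, by Lemma \ref{lem:push} applied to $g$ and $Y'\times_Y\hat Y$. By Lemma \ref{lem:flat}, $g^*\beta'$ is the sum of $p^*\alpha$ and a nef class. It is therefore nef and big, and so is $\beta'$. Thus $\beta'\in\W_{Y'}$.

By Theorem \ref{thm:bcdt}(i), $\beta'$ is the pull-back of a class in $\W_Y$, which can only be $\mu_*\beta'=\beta$. Finally $p^*(f^*\beta-\alpha)=g^*\beta'-p^*\alpha$ is nef, hence so is $f^*\beta-\alpha$.
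\end{proof}

Now let $f$ be as in the Main Theorem. Replacing $X$ with a resolution of the graph changes neither its fundamental group nor, by Theorem \ref{thm:bcdt}(i), its weak K\"ahler hyperbolicity. So we may assume that $f$ is holomorphic. If $\W_X\neq\emptyset$, we apply Theorem \ref{thm:covers} with $H$ and $N_0$ trivial. Conversely, if $f$ is generically finite, then $f^*\W_Y\subset\W_X$. \qed

\begin{rem}\label{rem:sharp}
Let $A$ be any finitely generated non-amenable group. Write $A=\pi_1(C)/N_0$ for a projective curve $C$. The covering $\tilde C/N_0$ satisfies a linear isoperimetric inequality, so its area form has a bounded primitive (see \cite{Sik01}). A finite map $C\to\PP^1$ then satisfies all the hypotheses of Theorem \ref{thm:covers} except the amenability of $N/N_0=A$, and the conclusion fails.
\end{rem}

\section{Proofs of Corollaries}

\subsection{Proof of Corollary \ref{cor:ci}}
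By ampleness $X$ meets every fiber $\{y\}\times A$, so $X\to Y$ is surjective and generically finite. By the Lefschetz theorem $\pi_1(X)=\pi_1(Y)\times\pi_1(A)$. The kernel is $\pi_1(A)$, and the Main Theorem applies. \qed

\subsection{Proof of Corollary \ref{cor:deg}}
Recall that $\Null(\alpha)$ is the union of the irreducible subvarieties $V$ of dimension $k>0$ with $\alpha^k\cdot V=0$. Let $\alpha\in\W_X$. By Theorem \ref{thm:covers}, $\beta=f_*\alpha$ lies in $\W_Y$ and $f^*\beta-\alpha$ is nef. Thus $(f^*\beta)^k\cdot V\ge\alpha^k\cdot V\ge0$ for all $V$, and $\Null(f^*\beta)\subset\Null(\alpha)$. As $f^*\W_Y\subset\W_X$, we get
$$Z_X=\bigcap_{\beta\in\W_Y}\Null(f^*\beta).$$
By \cite[Lemma 4.1]{BCDT24}, $\Null(f^*\beta)=f^{-1}(\Null(\beta))\cup\Exc(f)$, and the formula follows. For the last assertion, a weakly K\"ahler hyperbolic manifold is K\"ahler hyperbolic exactly when its degeneracy set is empty \cite[Remark 2.25]{BDET24}. \qed

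\section{Fibrations in curves}

In this section we prove Theorem \ref{thm:curves}. The manifold $X$ is projective by \cite[Theorem 4.1]{BDET24}, hence so is $Y$. The finite part of the Stein factorization of $f$ is \'etale, by purity of the branch locus. By the Main Theorem we may therefore assume that the fibers are connected. A big class has positive degree on the general fiber, so by Lemma \ref{lem:amen} this fiber has genus $g\ge2$.

A smooth family of such curves over a smooth variety extends across subsets of codimension two \cite{MB85}. The extended total space is birational to $X$. So we may assume that $f$ is a submersion. Let $K=K_{X/Y}$, choose $\alpha\in\W_X$, and set
$$\beta=f_*\bigl(\alpha\cdot c_1(K)\bigr).$$

The hyperbolic metrics of the fibers give a smooth semipositive form $\kappa\in c_1(K)$ \cite{Wol86}. For any K\"ahler form $\omega$ on $X$, the form $f_*(\omega\wedge\kappa)$ is semipositive, so $\beta$ is nef. A K\"ahler current $T\in\alpha$ satisfies $T\ge f^*\omega_Y$ for some K\"ahler form $\omega_Y$. Then $f_*(T\wedge\kappa)\ge(2g-2)\omega_Y$, so $\beta$ is big. It remains to prove that $\beta$ is hyperbolic.

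Let $m=4g-4$, and let $Q\to Y$ be the unit sphere bundle of $f_*K^{\otimes2}$ for some Hermitian metric. Consider the compact manifold
$$P=Q\times_YX\times_Y\dots\times_YX$$
of tuples $(q,x_1,\dots,x_m)$, with its projection $\pi\colon P\to Y$. Let $S\subset P$ be the compact subset where $\operatorname{div}q=x_1+\dots+x_m$.

\begin{lem}\label{lem:hm}
The covering map $\tilde Y\to Y$ lifts to a uniformly continuous map $u\colon\tilde Y\to S$.
\end{lem}

\begin{proof}
The Hubbard--Masur theorem \cite{HM79} states that taking the horizontal measured foliation is a homeomorphism from the bundle of non-zero quadratic differentials over Teichm\"uller space $\mathcal T_g$ onto $\mathcal T_g\times\mathcal{MF}_g$.

On one fiber choose a differential with simple zeros. After multiplication by a generic complex number, it has no horizontal saddle connection. The family is marked over $\tilde Y$, so for each $y\in\tilde Y$ there is a unique $q(y)\in Q$ over $y$ with the same horizontal foliation up to scale. This foliation has only three-pronged singularities and no saddle connection, so it admits no Whitehead move. Hence every $q(y)$ has simple zeros. As $\tilde Y$ is simply connected, they are given by continuous maps $x_1,\dots,x_m\colon\tilde Y\to X$. Put $u=(q,x_1,\dots,x_m)$.

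For nearby $y,y'\in Y$, keeping the foliation fixed up to scale defines a map $Q_y\to Q_{y'}$. It is jointly continuous in all variables and is the identity when $y=y'$. Since $Q$ is compact, $q$ is uniformly continuous, and so is $\operatorname{div}q$. Thus, given $\varepsilon>0$, there is $\eta>0$ such that over any ball $B(y,\eta)\subset\tilde Y$ all the zeros stay within $\varepsilon$ of $\{x_1(y),\dots,x_m(y)\}$. By connectedness, each $x_i$ stays within $2m\varepsilon$ of $x_i(y)$ on this ball.
\end{proof}

Consider the line bundle $K^{\otimes 2}(-x_1-\dots-x_m)$ on $P\times_YX$. Over $S$, the differential $q$ is a continuous nowhere vanishing section of it. So the bundle is topologically trivial on $O\times_YX$ for some open neighborhood $O$ of $S$. Multiply its Chern class by $\alpha$ and integrate along the fibers. If $a$ and $b$ are smooth representatives of $\alpha$ and $\beta$, we obtain
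$$2\pi^*b=\sum_ix_i^*a+d\xi\qquad\text{on }O.$$
After shrinking $O$, the form $\xi$ is bounded.

Embed $P$ in $Y\times\R^k$ over $Y$, smooth $u$ by convolution, and retract fiberwise onto $P$. Since $u$ is uniformly continuous, this gives a smooth lift $u'\colon\tilde Y\to O$ of the covering map, with bounded differential. Each $x_i\circ u'$ lifts to a map $s_i\colon\tilde Y\to\tilde X$ with bounded differential. If $\theta$ is a bounded primitive of $a$ on $\tilde X$, then $\sum_is_i^*\theta+u'^*\xi$ is a bounded primitive of $2b$ on $\tilde Y$. \qed

\section{An example from ball quotients}\label{sec:ball}

We now prove Theorem \ref{thm:example}. We start from a singular compact quotient of the $3$-ball with $b_2=1$ which contains a rational curve. We find a finite covering which carries a holomorphic $2$-form, and in which the curves lying over the given one are rational and far apart. Resolving the singular points on these curves destroys the hyperbolicity of the K\"ahler class, but not that of the $2$-form. Changing the isotropy groups of a locally symmetric orbifold and then cutting by hyperplanes is also the method of \cite{HW26}, in a different setting.

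\subsection{The lattice}
Let $F=\Q(\sqrt5)\subset\R$, $\varphi=(1+\sqrt5)/2$ and $E=\Q(i)$. The Fuchsian triangle group of type $(5,5,5)$ lifts isomorphically to a group $\Delta=\langle a,b\rangle\subset\SL_2(\R)$, where $a$, $b$ and $ab$ have trace $-\varphi$ and order $5$. The ring $\mathcal O_F[\Delta]$ is an order in the quaternion algebra
$$B=F[\Delta]=\bigl((\tr a)^2-4,\ \tr[a,b]-2\bigr)_F=(\varphi^2-4,\ 5\varphi)_F,$$
see \cite[Chapter 3]{MR03}. Here $F(\sqrt{\varphi^2-4})=\Q(\zeta_5)$, the number $5$ is a square in $F$, and $\varphi$ is a unit. So $B$ splits at all finite places other than $\sqrt5$. It is ramified at exactly one real place, hence also at $\sqrt5$.

The prime $5$ splits in $E$. Let $D$ be the central division algebra of degree $4$ over $E$ with invariants $1/4$ and $-1/4$ at the two places over $5$, and $0$ elsewhere. By Albert's criterion it has an involution of the second kind. The algebras $D\otimes_EEF$ and $B\otimes_\Q E$ have the same invariants over $EF$. Hence $EF$ embeds in $D$ with centralizer $B\otimes_\Q E$. By \cite[Theorem 4.14]{KMRT98}, the tensor product of the conjugations of $B$ and $E$ extends to an involution $*$ of $D$. We obtain algebraic groups over $\Q$
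$$H=\operatorname{Res}_{F/\Q}\SL_1(B)\subset G=\SU(D,*).$$

On $D\otimes_\Q\R=\operatorname{End}(\C^4)$, the involution is the adjunction for a Hermitian form. The two eigenplanes $P_1,P_2$ of $\sqrt5$ are orthogonal, and $H(\R)=\SL_2(\R)\times\SU(2)$ acts on them by the standard representations of its factors. So $P_1$ has signature $(1,1)$ and $P_2$ is definite, say positive. Thus $G(\R)=\SU(3,1)$. Let $\B$ be the ball of negative lines in $\C^4$, let $\omega$ be an invariant K\"ahler form on it, and let $L\subset\B$ be the disc of negative lines in $P_1$.

Choose a maximal order $\mathcal O\subset D$ containing $\mathcal O_F[\Delta]$, and set $\Gamma_0=G(\Q)\cap\mathcal O$. It is a cocompact lattice, since $D$ is a division algebra. Let $\Gamma_0(m)$ be the kernel of reduction modulo $m\mathcal O$. The group $G(\Q_5)$ is the norm one group of a division algebra over $\Q_5$. So it is compact, and it has an open normal pro-$5$ subgroup $U$ of index prime to $5$. All elements of order $5$ lie in $U$, and in particular $\Delta\subset U$.

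\begin{lem}\label{lem:tors}
A non-trivial element of finite order in $\Gamma_0\cap U$ has order $5$ and exactly one fixed point in $\B$. The stabilizer of $L$ in $\Gamma_0\cap U$ is $\Delta$.
\end{lem}

\begin{proof}
The order is a power $5^k$, and the element generates a subfield of $D$ of degree $4\cdot5^{k-1}$ over $E$. So $k=1$ and the four eigenvalues are distinct. The eigenlines are orthogonal, and exactly one is negative.

It follows that the stabilizer of $L$ acts faithfully on $L$, as a Fuchsian group containing $\Delta$ whose cone points all have order $5$. The Euler characteristic of such a group is at most $-2/5$, which is that of $\Delta$. So the two groups coincide.
\end{proof}

\subsection{Cohomology in degree two}
The first result we need is known. It is a case of the vanishing phenomena for these lattices studied in \cite{Clo93}.

\begin{prop}\label{prop:b2}
If $m$ is prime to $5$, then $H^2(\Gamma_0(m),\R)=\R[\omega]$.
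\end{prop}

\begin{proof}
Consider the Shimura variety of the unitary similitude group of $(D,*)$, with maximal level at $5$ and sufficiently small level away from $5$. One of its components is $\B/\Gamma_1$, with $\Gamma_1$ of finite index in $\Gamma_0(m)$. The signature is $(3,1)$ and the invariants of $D$ over the split prime $5$ are $\pm1/4$. So the uniformization theorem of Rapoport--Zink \cite[Theorem 6.50 and Corollary 6.51]{RZ96} and Varshavsky \cite{Var98} applies. It says that, for a suitable embedding of $E$ in $\C_5$, each geometric component is the quotient of Drinfeld's $3$-dimensional space by a torsion free cocompact lattice of $\operatorname{PGL}_4(\Q_5)$. By \cite[\S5, Theorem 4]{SS91}, such a quotient has the Betti numbers of $\PP^3$ outside the middle degree. So $b_2(\Gamma_1)=1$, and restriction to $\Gamma_1$ is injective in real cohomology.
\end{proof}

On the other hand, a little level at $5$ is enough to produce holomorphic $2$-forms. We use theta series, following Kazhdan \cite{Kaz77} and Li \cite{Li92}. The additional point is that the form must be invariant under $\Delta$.

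\begin{prop}\label{prop:theta}
There are an integer $m_0$ prime to $5$, a character $\chi$ of $(\Delta\Gamma_0(m_0))\cap U$ with $\chi^8=1$, and a non-zero holomorphic $2$-form $\sigma$ on $\B$, such that $\gamma^*\sigma=\chi(\gamma)\sigma$ for all $\gamma$ in this group.
\end{prop}

\begin{proof}
\emph{Step 1: a symplectic representation.} The representation $\ext\C^4$ is the only irreducible one of dimension $6$ of $G_\C=\SL_4$, and it is orthogonal. By \cite{Tit71}, the obstruction to defining it over $\Q$ is a Brauer class of order at most two, hence of index at most two. So there is a representation $V$ of $G$ over $\Q$ with $V_\C=\ext\C^4\otimes\C^2$. Its invariant alternating forms make up a line, spanned by a symplectic form $\psi$ defined over $\Q$. We have an orthogonal splitting $V=V'\oplus V''$, where $V''$ is the $4$-dimensional space of $H$-fixed vectors and $V'_\C=P_1\otimes P_2\otimes\C^2$.

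\smallskip
\emph{Step 2: a unimodular lattice.} Let $p\ne5$ be a prime. As $B$ splits over $p$, the representation $P_1\otimes P_2$ of $H$ is defined over $\Q_p$: it is the space of Hermitian $2\times2$ matrices over $F\otimes\Q_p$. It has no non-zero invariant alternating form. Thus $V'\otimes\Q_p$, and hence $V\otimes\Q_p$, is the direct sum of two $H$-stable Lagrangian subspaces. The sum of a $\Delta$-stable lattice in the first and of its dual in the second is a $\Delta$-stable self-dual lattice $\Lambda_p$.

For $p=5$, take $\Lambda_5$ maximal among the $U$-stable lattices on which $\psi$ is integral. It is self-dual. Otherwise the pro-$5$ group $U$ would fix a non-zero element of $\Lambda_5^\vee/\Lambda_5$, which we could adjoin.

Start from any $\Gamma_0$-stable lattice in $V$. Replace its completion by $\Lambda_p$ at $2$, at $5$, and at the finitely many other primes where it is not self-dual. We get a unimodular $\Delta$-stable lattice $\Lambda$. If $\lambda=\lambda_1+\lambda_2$ is the Lagrangian decomposition at $2$, put $\epsilon(\lambda)=(-1)^{\psi(\lambda_1,\lambda_2)}$. This function on $\Lambda/2\Lambda$ is $\Delta$-invariant. The stabilizer of $(\Lambda,\epsilon)$ in $\operatorname{Sp}(V)$ is the classical theta group.

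\smallskip
\emph{Step 3: the Fock model.} Fix a negative line $o\in L$, with stabilizer $K\subset G(\R)$, and put $A=\ext o^\perp$. The holomorphic tangent space at $o$ is $\mathfrak p^+=\operatorname{Hom}(o,o^\perp)$. As $K$-modules,
$$\mathfrak p^+\simeq\ext A,\qquad\ext\mathfrak p^+\simeq A\otimes\det A.$$
The center of $K$ splits $V_\C$ into two conjugate Lagrangian subspaces, $V^+=A\otimes\C^2$ and $V^-$.

The representation $P_1\otimes P_2$ of $H(\R)$ is quaternionic, and it occurs once in $\ext\C^4$. So the commutant of $G(\R)$ in $\operatorname{End}(V_\R)$ is Hamilton's algebra. Its norm one group $\SU(2)$ acts on the factor $\C^2$ and preserves $\psi$. The compact group $K\times\SU(2)$ acts irreducibly on $V^+$, so the Hermitian form $i\psi(x,\bar x)$ is definite there. Since $\det V^+=(\det A)^2$, the map $G(\R)\to\operatorname{Sp}(V_\R)$ lifts to the metaplectic group.

We use the following standard facts about the Weil representation \cite{Fol89,Mum91}. On its space $\mathcal S$ of smooth vectors there are operators $\rho(v)$, $v\in V_\R$, with
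$$\rho(v)\rho(v')=e^{\pi i\psi(v,v')}\rho(v+v'),\qquad g\rho(v)g^{-1}=\rho(gv).$$
For the right choice of the sign of $\psi$, the space $\mathcal S$ contains $\Sym(V^+)\otimes(\det V^+)^{1/2}$ as a dense subspace. On this subspace $V^+$ and $\Sym^2V^+\subset\mathfrak{sp}(V_\C)$ act by multiplication. The spaces $V^-$ and $\Sym^2V^-$ act by constant coefficient differential operators, homogeneous of order one and two respectively. Finally, there is a non-zero continuous linear form $\Theta$ on $\mathcal S$ with $\Theta\circ\rho(\lambda)=\epsilon(\lambda)\Theta$ for $\lambda\in\Lambda$. The preimage of the theta group multiplies $\Theta$ by a character $\chi$ with $\chi^8=1$.

Choose a basis of $A$ whose first two vectors lie in $P_1\otimes P_2$ and whose third spans $\ext P_2$. Tensoring with a basis of $\C^2$ gives a basis $z_1,z_2,z_3,w_1,w_2,w_3$ of $V^+$, in which $z_3,w_3$ span $V^+\cap V''_\C$. The image of $\mathfrak p^+$ in $\Sym^2V^+$ commutes with $\SU(2)$, so it is spanned by the minors
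$$m_{ij}=z_iw_j-z_jw_i.$$
The subspace $\mathcal A=\langle z_1,z_2,z_3\rangle\subset\mathcal S$ is killed by $\mathfrak p^-$. As a $K$-module it is $A\otimes\det A\simeq\ext\mathfrak p^+$. Therefore, for each $v\in V''_\R$, the function
$$G(\R)\to\mathcal A^*,\qquad g\mapsto\bigl(u\mapsto\Theta(\rho(v)\,g\,u)\bigr)$$
defines a holomorphic $2$-form $\sigma_v$ on $\B$. If $\gamma\in G(\Q)$ preserves $(\Lambda,\epsilon)$, then $\gamma^*\sigma_v$ is $\chi(\gamma)$ times the form given by the same formula with $\gamma^{-1}v$ in place of $v$.

\smallskip
\emph{Step 4: non-vanishing.} Suppose that $\sigma_v=0$ for all $v\in V''_\R$. Let $I$ be the space of polynomials $u$ such that $\Theta(\rho(v)u)=0$ for all $v\in V''_\R$. Differentiating in $g$, we see that $I$ contains all products $z_3\,m_{13}^j\,m_{23}^k\,m_{12}^l$. Differentiating in $v$, we see that $I$ is stable under multiplication by $z_3,w_3$ and under the partial derivatives in these variables. Hence $I=I_0\otimes\C[z_3,w_3]$ for a subspace $I_0\subset\C[z_1,z_2,w_1,w_2]$. Setting $(z_3,w_3)=(1,s)$, we find that $I_0$ contains
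$$(sz_1-w_1)^j(sz_2-w_2)^k\,m_{12}^l\qquad(s\in\C,\ j,k,l\ge0).$$
These span $\C[z_1,z_2,w_1,w_2]$, by the Cauchy decomposition
$$\Sym(\C^2\otimes\C^2)=\bigoplus_{l,n\ge0}m_{12}^l\cdot(\Sym^n\C^2\otimes\Sym^n\C^2).$$
So $\Theta$ vanishes on a dense subspace, which is absurd.

By continuity, $\sigma=\sigma_v\ne0$ for some $v\in V''$ such that $kv\in\Lambda$ with $k$ prime to $5$. The linear form $\Theta\circ\rho(v)$ does not change when an element of $2k\Lambda$ is added to $v$. For $m_0$ prime to $5$ and sufficiently divisible, $\Gamma_0(m_0)$ preserves $\epsilon$ and, for each $p\ne5$, the lattice $\Lambda\otimes\Z_p$ and the class of $v$ modulo $2k\Lambda\otimes\Z_p$. So does $\Delta$. At $5$, the group $U$ preserves $\Lambda_5=2k\Lambda_5$, which contains $v$. The proposition follows.
\end{proof}

\subsection{Killing the triangle group}

\begin{prop}\label{prop:kill}
Let $m$ be large and $\Gamma=\Delta\Gamma_0(m)$. Then distinct $\Gamma$-translates of $L$ are disjoint, the normal closure $N$ of $\Delta$ in $\Gamma$ is a free product of $\Gamma$-conjugates of $\Delta$, and $\Gamma/N$ is Gromov hyperbolic.
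\end{prop}

\begin{proof}
Let $S$ be the stabilizer of $L$ in $\Gamma_0$. By Lemma \ref{lem:tors}, $\Delta=S\cap U$ is normal and of finite index in $S$. Since $S$ acts cocompactly on $L$, the $\Gamma_0$-translates of $L$ form a locally finite family.

Every element of $\Gamma$ commutes with $\sqrt5$ modulo $m\mathcal O$, whereas an element of $\Gamma_0\setminus S$ does not commute with $\sqrt5$. As $\Delta\subset\Gamma$, we obtain:
\begin{itemize}
\item[($*$)] each double coset $\Delta\gamma\Delta\subset\Gamma_0\setminus S$ is disjoint from $\Gamma$ for all large $m$.
\end{itemize}
The elements $\gamma\in\Gamma_0$ with $\gamma L\cap L\ne\emptyset$ form finitely many double cosets. This gives the first assertion.

Let $\mathcal C$ be a Cayley graph of $\Gamma_0$ for a finite generating set containing generators of $S$. It is hyperbolic, and $S$ is quasiconvex in it. The $r$-neighborhood $T_r$ of $S$ is a connected subgraph, quasiconvex with a constant independent of the integer $r$. Form a graph $\mathbb X$ by adding, for each coset $\gamma S$ with $\gamma\in\Gamma$, an apex joined by an edge to every vertex of $\gamma T_r$. Coning off uniformly quasiconvex subgraphs of a hyperbolic graph gives a uniformly hyperbolic graph \cite[Proposition 2.6]{KR14}. So $\mathbb X$ is $\delta$-hyperbolic, with $\delta\ge1$ independent of $r$ and $m$. Attaching the group $\gamma\Delta\gamma^{-1}$ to the apex of $\gamma S$ defines a rotating family for $\Gamma$.

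We first choose $r$. Suppose that $g\in\Delta\setminus\{1\}$ moves a vertex $x$ of $\mathcal C$ by at most $100\delta$. Then $s=x^{-1}gx$ belongs to a fixed finite set. The disc $x^{-1}L$ contains the axis of $s$ or, if $s$ has finite order, its unique fixed point (Lemma \ref{lem:tors}). This leaves finitely many possibilities for $x^{-1}L$, so $x$ lies in a finite union of cosets $Sx_j$. We fix $r$ so that $T_r$ contains these cosets.

The elements $\gamma\in\Gamma_0$ with $d_{\mathcal C}(T_r,\gamma T_r)<\rho_0(\delta)$ form finitely many double cosets of $\Delta$. By ($*$), for large $m$ the apices are at mutual distance at least $\rho_0(\delta)$.

The family is very rotating. Indeed, let $c$ be the apex of $S$, and let $x,y,g$ be as in the definition. A geodesic from $gx$ to $y$ meets no apex. A geodesic from $x$ to $y$ has length at most $80\delta$ and meets no apex other than $c$. If it avoids $c$, then both geodesics lie in $\mathcal C$, and $d_{\mathcal C}(x,gx)\le95\delta$. A vertex nearest to $x$ then lies in $T_r$, contradicting $d(x,c)\ge20\delta$.

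By Theorem \ref{thm:dgo}, $N$ is a free product as stated and $\mathbb X/N$ is hyperbolic. This graph is locally finite, because $\Delta$ has finitely many orbits of vertices in $T_r$. The group $\Gamma/N$ acts on it cocompactly with finite stabilizers, so it is hyperbolic.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}
Fix a large multiple $m$ of $m_0$ which is prime to $5$, and let $\Gamma$ and $N$ be as in Proposition \ref{prop:kill}. Let $\Gamma'$ be the largest normal subgroup of $\Gamma$ contained in the kernel of $\chi|_{\Gamma\cap U}$. It has finite index in $\Gamma$. It contains $N$, because $N$ is normal and generated by elements of order $5$.

By Lemma \ref{lem:tors}, $M=\B/\Gamma'$ is a projective threefold with isolated quotient singularities, and $\pi_1(M_{\rm reg})=\Gamma'$. We identify $H^*(M,\R)$ with $H^*(\Gamma',\R)$ and with the cohomology of $\Gamma'$-invariant forms on $\B$. The forms $\omega$ and $\sigma$ are invariant, and a positive multiple of $[\omega]$ is ample.

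Let $\Sigma$ be the set of singular points of $M$ lying in the image of $\bigcup_{\gamma\in\Gamma}\gamma L$. Since these discs are disjoint, the stabilizer in $\Gamma'$ of a point of $\gamma L$ is contained in $\gamma\Delta\gamma^{-1}$. Hence the stabilizers of the points over $\Sigma$ generate exactly $N$. Let $\nu\colon W\to M$ be a projective resolution of the points of $\Sigma$ which is an isomorphism elsewhere. Resolutions of quotient singularities are locally simply connected \cite[Theorem 7.8]{Kol93}. So van Kampen's theorem gives
$$\pi_1(W_{\rm reg})=\Gamma'/N=:\Pi.$$
This group has finite index in $\Gamma/N$, so it is Gromov hyperbolic.

Let $Y\subset W$ be a general member of a very ample linear system of class $t\,\nu^*[\omega]-[\mathcal E]$, where $t>0$ and $\mathcal E$ is exceptional. It avoids the finitely many singular points of $W$, so it is a smooth projective surface. By the Lefschetz theorem for quasi-projective manifolds \cite[Part II, \S5.1]{GM88}, $\pi_1(Y)=\Pi$. Write $j=\nu|_Y$. Since $\nu(\mathcal E)$ is finite,
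\begin{equation}\label{eq:int}
j^*w\cdot j^*w'=t\int_Mw\wedge w'\wedge\omega\qquad\text{for }w,w'\in H^2(M,\R).
\end{equation}

Let $\mathcal K\subset H^2(M,\R)$ be the space of classes which vanish on $\gamma\Delta\gamma^{-1}$ for all $\gamma\in\Gamma$.

\begin{lem}\label{lem:vhyp}
The space of hyperbolic classes of $Y$ is $j^*\mathcal K$.
\end{lem}

\begin{proof}
Over $M_{\rm reg}\cup\Sigma$, the map $\B/N\to M$ is a Galois covering with group $\Pi$. Its pull-back to $Y$ is the universal covering. So $j$ lifts to a $\Pi$-equivariant map $\tilde Y\to\B/N$.

By the free product decomposition of $N$, a class $w\in\mathcal K$ vanishes in $H^2(N,\R)=H^2(\B/N,\R)$. Then $j^*w$ vanishes on $\tilde Y$, and it is hyperbolic by Theorem \ref{thm:bcdt}(ii).

Conversely, a hyperbolic class $\eta$ comes from a class in $H^2(\Pi,\R)$, whose pull-back $w$ to $\Gamma'$ lies in $\mathcal K$. Since all stabilizers are finite, the maps
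$$E\Gamma'\times_{\Gamma'}\B\longrightarrow E\Pi\times_\Pi(\B/N)\longrightarrow M$$
induce isomorphisms in real cohomology. The map from $E\Pi\times_\Pi\tilde Y\simeq Y$ to the middle space is compatible with the projections to $B\Pi$ and to $M$. Hence $\eta=j^*w$.
\end{proof}

A holomorphic $2$-form vanishes on the discs $\gamma L$, so $[\sigma+\bar\sigma]\in\mathcal K$. Its pull-back to $Y$ is hyperbolic, and by \eqref{eq:int} its square is
$$2t\int_M\sigma\wedge\bar\sigma\wedge\omega>0.$$

Now let $w\in\mathcal K$ be arbitrary. The sum $\bar w$ of its translates under $\Gamma/\Gamma'$ lies in $\mathcal K$ and is $\Gamma$-invariant. As $\Gamma\supset\Gamma_0(m)$, Proposition \ref{prop:b2} shows that $\bar w$ is a multiple of $[\omega]$. But $\omega$ has positive integral on $L/\Delta$, so $[\omega]\notin\mathcal K$ and $\bar w=0$. Since $\omega$ is invariant, $\int_Mw\wedge\omega^2=0$. By \eqref{eq:int} and Lemma \ref{lem:vhyp}, every hyperbolic class of $Y$ is thus orthogonal to $j^*[\omega]$. The class $j^*[\omega]$ is nef and non-zero, so it has positive intersection with every big class. Hence no hyperbolic class of $Y$ is big.

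Finally, let $C$ be a curve of genus two. On $Y\times C^{n-2}$, the sum of $j^*[\sigma+\bar\sigma]$ and of the area classes of the curves is hyperbolic and has non-zero top power. A big hyperbolic class on this product would restrict to a big hyperbolic class on a general copy of $Y$, so there is none. \qed

\begin{thebibliography}{KMRT98}

\bibitem[BCDT24]{BCDT24} F. Bei, B. Claudon, S. Diverio, S. Trapani, \emph{Weak K\"ahler hyperbolicity is birational}, arXiv:2406.01734.

\bibitem[BDET24]{BDET24} F. Bei, S. Diverio, P. Eyssidieux, S. Trapani, \emph{Weakly K\"ahler hyperbolic manifolds and the Green--Griffiths--Lang conjecture}, J. Reine Angew. Math. \textbf{807} (2024).

\bibitem[BDT25]{BDT25} F. Bei, S. Diverio, S. Trapani, \emph{Geometric effects of hyperbolic cohomology classes on K\"ahler manifolds}, with an appendix by B. Claudon, arXiv:2506.09907.

\bibitem[BDT26]{BDT26} F. Bei, S. Diverio, S. Trapani, \emph{K\"ahler hyperbolic models of surfaces}, arXiv:2612.19777.

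\bibitem[BKS24]{BKS24} M. Brunnbauer, D. Kotschick, L. Sch\"onlinner, \emph{On atoroidal and hyperbolic cohomology classes}, Topology Appl. \textbf{344} (2024).

\bibitem[Clo93]{Clo93} L. Clozel, \emph{On the cohomology of Kottwitz's arithmetic varieties}, Duke Math. J. \textbf{72} (1993).

\bibitem[DGO17]{DGO17} F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017).

\bibitem[Dem92]{Dem92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992).

\bibitem[dR84]{dR84} G. de Rham, \emph{Differentiable manifolds}, Springer, 1984.

\bibitem[Fol89]{Fol89} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton Univ. Press, 1989.

\bibitem[FWW24]{FWW24} J. Fu, H. Wang, J. Wu, \emph{On the birational invariance of the balanced hyperbolic manifolds}, arXiv:2409.19669.

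\bibitem[FW26]{FW26} J. Fu, J. Wu, \emph{Deformations of K\"ahler and balanced hyperbolicity}, arXiv:2609.04816.

\bibitem[GM88]{GM88} M. Goresky, R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Gro82]{Gro82} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES \textbf{56} (1982).

\bibitem[Gro91]{Gro91} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991).

\bibitem[Hir75]{Hir75} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. \textbf{97} (1975).

\bibitem[HW26]{HW26} W. Hu, P. Wu, \emph{Projective surfaces with infinite fundamental group and trivial profinite completion}, arXiv:2611.17847.

\bibitem[HM79]{HM79} J. Hubbard, H. Masur, \emph{Quadratic differentials and foliations}, Acta Math. \textbf{142} (1979).

\bibitem[KR14]{KR14} I. Kapovich, K. Rafi, \emph{On hyperbolicity of free splitting and free factor complexes}, Groups Geom. Dyn. \textbf{8} (2014).

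\bibitem[Kaz77]{Kaz77} D. Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. \textbf{32} (1977).

\bibitem[KMRT98]{KMRT98} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem[Kol93]{Kol93} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993).

\bibitem[Kol95]{Kol95} J. Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton Univ. Press, 1995.

\bibitem[Li92]{Li92} J.-S. Li, \emph{Non-vanishing theorems for the cohomology of certain arithmetic quotients}, J. Reine Angew. Math. \textbf{428} (1992).

\bibitem[MR03]{MR03} C. Maclachlan, A. W. Reid, \emph{The arithmetic of hyperbolic $3$-manifolds}, Springer, 2003.

\bibitem[MB85]{MB85} L. Moret-Bailly, \emph{Un th\'eor\`eme de puret\'e pour les familles de courbes lisses}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{300} (1985).

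\bibitem[Mum91]{Mum91} D. Mumford, \emph{Tata lectures on theta I, III}, Birkh\"auser, 1983 and 1991.

\bibitem[RZ96]{RZ96} M. Rapoport, Th. Zink, \emph{Period spaces for $p$-divisible groups}, Princeton Univ. Press, 1996.

\bibitem[SS91]{SS91} P. Schneider, U. Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent. Math. \textbf{105} (1991).

\bibitem[Sik01]{Sik01} J.-C. Sikorav, \emph{Growth of a primitive of a differential form}, Bull. Soc. Math. France \textbf{129} (2001).

\bibitem[Tit71]{Tit71} J. Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. \textbf{247} (1971).

\bibitem[Vrc89]{Vrc89} J. Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. \textbf{283} (1989).

\bibitem[Var98]{Var98} Y. Varshavsky, \emph{$p$-adic uniformization of unitary Shimura varieties}, Publ. Math. IH\'ES \textbf{87} (1998).

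\bibitem[Wol86]{Wol86} S. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. \textbf{85} (1986).

\end{thebibliography}

\end{document}
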